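\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{mainthm}{Main Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\pP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Cross-ratio dynamics: singular leaves,\\ rotation numbers, and loxogons}
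\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnold, Fuchs, Izmestiev and Tabachnikov proved that cross-ratio dynamics is integrable at almost every point of the moduli space of ideal polygons. We linearize it at every polygon, closed or twisted, without passing to the quotient by the M\"obius group. Convex polygons fill compact invariant tori, on which the rotation numbers are harmonic measures. Our main analytic result is a global twist theorem: for a negative cross-ratio and an odd number of vertices, the frequency map on the moduli space of convex polygons is injective, and it is non-degenerate on every stratum. For an even number of vertices non-degeneracy fails. We show that almost every orbit is dense in its torus. We also find all pairs $(n,k)$ for which a non-regular convex $(n,k)$-loxogon exists. Such loxogons do occur for odd $n$, contrary to a conjecture of the same authors, and the smallest has $17$ vertices.
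\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: beyond generic integrability}

Write $[z_1,z_2,z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}$ and fix $\alpha\ne0,1,\infty$. Polygons $(p_i)$ and $(p_i')$ in the projective line are called \emph{$\alpha$-related} if
\[
[p_i,p_{i+1},p'_i,p'_{i+1}]=\alpha\quad\text{for all } i.
\]
For $\alpha=-1$, these are ideal hyperbolic polygons whose corresponding sides meet at right angles. A typical complex polygon has two such partners, which are its images under a map $T_\alpha$ and under its inverse.

The first main theorem of \cite{AFIT} is the Liouville integrability of $T_\alpha$ on the moduli space of twisted $n$-gons. The second states that \emph{almost every} projective class of closed $n$-gons lies on an invariant manifold of dimension $\lfloor (n-3)/2\rfloor$, on which the dynamics is a translation.

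These theorems leave three questions open. What happens on the exceptional set, which contains the regular polygons? How does the translation vector depend on the invariant manifold? Are there further integrals?

The first two questions are tied to the problem of \emph{loxogons}, the polygons that are $\alpha$-related to a cyclic relabeling of themselves. It is conjectured in \cite[\S7.3]{AFIT} that all loxogons with an odd number of vertices are projectively regular.

\subsection{Plan of the paper and main results}

Section \ref{sec:spaces} describes polygons by their Lax matrices.

In Section \ref{sec:all} we remove the words ``almost every'' and the passage to the moduli space (Main Theorem \ref{main1}). Each polygon lies on a leaf that is parametrized by an open subset of a commutative algebraic group. The leaves do not depend on $\alpha$. Up to a shift of the indices, $T_\alpha$ acts on them by an explicit translation.

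Sections \ref{sec:convex} and \ref{sec:harm} give a global description of the dynamics on convex polygons (Main Theorem \ref{main2}). Every convex polygon lies on a compact torus. For $\alpha<0$, the rotation numbers determine the integrals, and almost every orbit is dense in its torus. For odd $n$, the frequency map on the moduli space is injective, and it is a diffeomorphism onto its image on every stratum. The main tool is a comparison principle for harmonic measures taken from two poles (Proposition \ref{prop:comp}).

In Section \ref{sec:lox} we decide, for every pair $(n,k)$, whether a non-regular convex $(n,k)$-loxogon exists (Theorem \ref{thm:lox}). It follows that the conjecture above is false, even for convex polygons. We do not classify non-convex loxogons.

\subsection{Related work}

For closed polygons whose spectral curve is smooth and of maximal genus, the linearization on a generalized Jacobian is due to Hertrich-Jeromin, McIntosh, Norman and Pedit \cite{HMNP}. Main Theorem \ref{main1} extends it to all polygons by the methods of Beauville \cite{Be} and Gavrilov \cite{Ga}. See \cite{Fi} for singular fibers of the related Mumford systems, and \cite{FV} for the Volterra lattice. Affolter, George and Ramassamy \cite{AGR} identified cross-ratio dynamics with a cluster integrable system. Their identification is birational, so it concerns generic polygons.

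Our tori come from the isospectral tori of periodic Jacobi matrices \cite{vM,Si}, and we write the Abel map in terms of harmonic measures, as in \cite{SY}. Non-degeneracy of frequencies is known for finite-gap solutions of KdV, by an argument of Krichever \cite{BK}, and for the periodic Toda flow \cite{HK}. The first half of the proof of Proposition \ref{prop:twist} follows that tradition and the theory of isoperiodic and isoharmonic deformations \cite{GS,DS}. The closing condition for polygons adds an obstruction of rank one, and we need a new inequality to exclude it. The function used in our comparison principle was suggested by the Monge--Amp\`ere description of Harnack curves in \cite{KO}.

We refer throughout to the first arXiv version of \cite{AFIT}. Its section on loxogons was later moved to the paper of Bialy, Bor and Tabachnikov \cite{BBT}, where the objects are called self-B\"acklund polygons. That paper treats particular pairs $(n,k)$ and infinitesimal deformations of regular polygons, and it constructs smooth analogs from elliptic functions, following Wegner. Our examples are also of genus one. We know of no earlier criterion that covers all pairs $(n,k)$.

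\section{Spaces and maps}\label{sec:spaces}

\subsection{Polygons and their Lax matrices}

Let $n\ge3$. A \emph{twisted $n$-gon} $\pP$ is a sequence $p_i\in\CP^1$ such that $p_i\ne p_{i+1},p_{i+2}$ and $p_{i+n}$ is the image of $p_i$ under a fixed M\"obius map, the monodromy. It is \emph{closed} if the monodromy is trivial. Related polygons are required to have equal monodromies. Let $S$ be the index shift $p_i\mapsto p_{i+1}$.

Put $c_i=[p_i,p_{i+1},p_{i-1},p_{i+2}]$ and $c_{[n]}=c_1\cdots c_n$. Let $g_i$ be the M\"obius map taking $(1,\infty,0)$ to $(p_{i-1},p_i,p_{i+1})$. Then $(g_1,c_1,\dots,c_n)$ identifies the space of twisted $n$-gons with $\mathrm{PGL}(2,\C)\times(\C^*)^n$. We use the Lax matrix
\[
L(\lambda)=g_1\,C_1(\lambda)\cdots C_n(\lambda)\,g_1^{-1},\qquad
C_i(\lambda)=\begin{pmatrix}0&\lambda c_i\\-1&1\end{pmatrix}.
\]
By \cite[\S3.2]{AFIT}, one has $g_{i+1}=g_iC_i(1)$, the matrix $L(1)$ represents the monodromy, and
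\[
\det L=c_{[n]}\lambda^n,\qquad \tau(\lambda):=\tr L=\sum_{k=0}^{\lfloor n/2\rfloor}(-1)^kF_k\lambda^k .
\]
Here $F_0=1$, and the other $F_k$, together with $c_{[n]}$, are the integrals found in that paper.

Let $A_\lambda(p,q)$ be the operator on $\C^2$ that equals $1$ on the line $p$ and $\lambda$ on the line $q$. Then $[p,q,z,A_\lambda(p,q)z]=1/\lambda$. Since $A_\lambda(p_i,p_{i+1})=g_i\operatorname{diag}(1,\lambda)g_i^{-1}$, our $L$ is a constant multiple of the adjugate of the Lax matrix of \cite{AFIT}. Therefore \cite[\S\S2.4, 4.2]{AFIT} gives the following. If $\pP'$ is $\alpha$-related to $\pP$ and $\beta=1/\alpha$, then $p_1'$ is an eigenline of $L(\beta)$, and
\begin{equation}\label{eq:gauge}
L'=BLB^{-1},\qquad B(\lambda)=A_{(\lambda-\beta)/(1-\beta)}(p_1,p_1').
\end{equation}
The same formula holds for $\pP'=S\pP$, with $\beta=0$. Throughout the paper, $\beta$ stands for $1/\alpha$.

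\subsection{Recovering a polygon}

Given $p\in\CP^1$, choose a basis $e_1,e_2$ of $\C^2$ with $e_1\in p$. Define a \emph{chain} of rank two bundles $\cE_i(p)\subset\C(\lambda)^2$, $i\in\Z$, on the $\lambda$-sphere as follows. Over finite $\lambda$, each of them is the trivial bundle $\cO^2$. Near $\infty$, the bundle $\cE_i$ is generated by $\lambda^{\lceil i/2\rceil}e_1$ and $\lambda^{\lfloor i/2\rfloor}e_2$.

In the standard basis, each $C_j$ maps $\cE_i$ onto $\cE_{i+1}$ near $\infty$. Hence the pair $(L,p)=(L,p_1)$ of a polygon satisfies
\begin{equation}\label{eq:level}
\tr L(0)=1,\qquad \det L\in\C^*\lambda^n,\qquad L\,\cE_i(p)\subset\cE_{i+n}(p)\ \text{ near }\infty .
\end{equation}

\begin{lemma}\label{lem:open}
The map $\pP\mapsto(L,p_1)$ is an isomorphism onto a Zariski open subset of the variety of pairs $(L,p)$, with $L$ polynomial, that satisfy \eqref{eq:level}.
\end{lemma}

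\begin{proof}
The matrix $L(0)$ is a projector of rank one. For a polygon, its kernel is $p_0$ and its image is $p_2$. On the open set where $p$ differs from these two lines, we recover $g_1$. Then $M=g_1^{-1}Lg_1$ has $M(0)=\left(\begin{smallmatrix}0&0\\-1&1\end{smallmatrix}\right)$.

In any factorization $M=C_1\cdots C_n$ one has $c_1=M_{12}'(0)$. Suppose that this number is non-zero, and let $R_1,R_2$ be the rows of $M$. Then $C_1^{-1}M$ has the rows $R_1/(\lambda c_1)-R_2$ and $R_1/(\lambda c_1)$. It is polynomial, and it satisfies the last two conditions of \eqref{eq:level} with $n-1$ in place of $n$.

The value of $C_1^{-1}M$ at $0$ has the form $\left(\begin{smallmatrix}a+1&0\\a&1\end{smallmatrix}\right)$. For $n\ge2$ this matrix is singular, so it equals $M(0)$, and we can repeat the step. For $n=1$, the condition at $\infty$ forces $M=C_1$. Thus the $c_i$ are recovered one after another as regular functions, subject only to the open conditions $c_i\ne0$.
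\end{proof}

\section{Integrability at every polygon}\label{sec:all}

\subsection{The spectral curve}

Fix a polygon $\pP$ and put $\cE_i=\cE_i(p_1)$. The discriminant $\tau^2-4c_{[n]}\lambda^n$ is not a square. Indeed, if it were $r^2$ with $r(0)=1$, then $\tau+r$ would divide $\lambda^n$ and so be constant; this would give $\deg\tau=n$. Hence $K=\C(\lambda)[L]$ is a quadratic field extension of $\C(\lambda)$, and it is the full commutant of $L$.

Let $\cO_X$ be the sheaf of those elements of $K$ that preserve all the $\cE_i$. It defines an integral projective curve $X$, possibly singular, that covers the $\lambda$-sphere twice. Over finite $\lambda$, this sheaf is generated by the traceless part of $L$ divided by the greatest common divisor of its entries. We write $X_\lambda$ for a fiber of the covering and $\xi\mapsto\bar\xi$ for the exchange of sheets.

A smooth point $\xi\in X_\beta$ \emph{selects} an eigenline of $L(\beta)$, namely the line of residues at $\beta$ of the sections of $\cE_0(\xi)$. If $L(\beta)$ has distinct eigenvalues, then $X_\beta$ consists of two smooth points, which select the two eigenlines. Let $\zeta\in X_0$ be the point that selects $p_2$.

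If $n$ is odd, then $\lambda^{-(n+1)/2}L$ lies in $\cO_X$ near $\infty$, where its trace vanishes and its determinant has a simple zero. In this case $X$ is smooth and ramified over $\infty$.

Let $J$ be the group of isomorphism classes of degree zero line bundles on $X$ with a trivialization over the scheme $X_1$. It is a connected commutative algebraic group, an extension of $\Pic^0(X)$ by $\C^*$ or by $\C$; see \cite[Ch.~8, 9]{BLR}. A degree zero Cartier divisor $D$ disjoint from $X_1$ has a class $[D]\in J$.

\subsection{Main Theorem 1}

\begin{mainthm}\label{main1}
Let $\pP$ be any closed or twisted $n$-gon. There are a Zariski open neighborhood $J^\circ$ of $0$ in $J$ and an injective regular immersion $j\mapsto\pP_j$ of $J^\circ$ into the space of twisted $n$-gons, with $\pP_0=\pP$. Its image, the \emph{leaf} of $\pP$, has the following properties.
\begin{enumerate}
\item The leaves partition the space of polygons, and a change of the base polygon changes the parametrization by a translation. The monodromy and the integrals $F_k$, $c_{[n]}$ are constant on each leaf. The projective classes in a leaf are parametrized by a Zariski open subset of $\Pic^0(X)$.
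\item Let $\xi$ be a smooth point of $X$ over $1/\alpha$. A polygon $\alpha$-related to $\pP_j$, whose first vertex is selected by $\xi$, exists if and only if $j+[\xi-\zeta]\in J^\circ$. This polygon is
\[
T_\xi\pP_j=S\,\pP_{j+[\xi-\zeta]} .
\]
\item One has $S\pP_j=(S\pP)_j$ and $S^2\pP_j=\pP_{j+[\zeta-\bar\zeta]}$. Suppose that $X$ has a smooth ramification point $o$ over $\infty$, as it does for all odd $n$. Then $S\pP_j=\pP_{j+[\zeta-o]}$, and $T_\xi$ is the translation by $[\xi-o]$.
\end{enumerate}
\end{mainthm}

For generic twisted and generic closed polygons, $X$ has genus $\lfloor(n-1)/2\rfloor$ and $\lfloor(n-3)/2\rfloor$ respectively. These are the dimensions found in \cite{AFIT}. For even $n$ the shift $S$ cannot be omitted, because $T_\alpha$ inverts the ratio of $c_{\rm even}=c_2c_4\cdots c_n$ to $c_{\rm odd}=c_1c_3\cdots c_{n-1}$.

\subsection{Proof of Main Theorem 1}

Regard $(\cE_i)$ as a chain of $\cO_X$-modules. It is \emph{framed} by the identification of the fiber at $\lambda=1$ with $\C^2$, taken up to a scalar. An element $j\in J$, represented by a bundle $\cL$, gives a new framed chain $(\cE_i\otimes\cL)$.

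The direct image of $\cE_0\otimes\cL$ on the sphere has degree zero. It is therefore trivial for $j$ in a Zariski open neighborhood of $0$, and the framing then identifies it with $\cO^2$. The new chain becomes $\cE_i(p)$ for a unique $p$. The element $L\in K$ acts on it by a polynomial matrix $L_j$ satisfying \eqref{eq:level}. By Lemma \ref{lem:open}, the pair $(L_j,p)$ comes from a polygon $\pP_j$ for $j$ in a Zariski open set $J^\circ\ni0$. The construction is regular in $j$.

The local endomorphisms of the chain that commute with $L$ are exactly the sections of $\cO_X$. Hence an isomorphism $(\cE_i\otimes\cL)\cong(\cE_i)$ is the same thing as a trivialization of $\cL$. It respects the framings exactly when this trivialization agrees with the given one over $X_1$, up to a scalar. So $j\mapsto\pP_j$ is injective. The same argument over $\C[\varepsilon]/(\varepsilon^2)$ shows that it is an immersion.

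Forgetting the framing amounts to passing to the projective class. Tensoring does not change $X$, the characteristic polynomial of $L$, or the matrix $L(1)$. This proves part 1.

Now let $\pP'$ be related to $\pP$ as in \eqref{eq:gauge}, with $p_1'$ selected by a smooth point $\xi$. The matrix $B^{-1}$ is the identity on $p_1$ and multiplies $p_1'$ by $(1-\beta)/(\lambda-\beta)$. Also $B(1)=\Id$. Consequently, $B^{-1}$ identifies the framed chain of $\pP'$ with
\begin{equation}\label{eq:chain}
\cE_i'=\cE_{i-1}(\xi).
\end{equation}
In particular, $S\pP$ has the chain $\cE_{i-1}(\zeta)$. This gives $S\pP_j=(S\pP)_j$. It also gives the ``only if'' statement and the formula in part 2.

The chain of $S^2\pP$ is $\cE_{i-2}(2\zeta)=\cE_i(2\zeta-X_\infty)$. The function $\lambda$ has divisor $\zeta+\bar\zeta-X_\infty$ and equals $1$ on $X_1$, so $[2\zeta-X_\infty]=[\zeta-\bar\zeta]$. At a smooth ramification point $o$ one has $\cE_{i-1}=\cE_i(-o)$. This proves part 3.

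It remains to show that a polygon $\pP'$ with the framed chain \eqref{eq:chain} is $\alpha$-related to $\pP$. The inclusions $\cE_i\subset\cE'_{i+1}$ are given by a polynomial matrix $B_1$ with $B_1(1)=\Id$ and $\det B_1=(\lambda-\beta)/(1-\beta)$. The conditions at $\infty$ say that $B_1$ has degree one, and that its leading coefficient has kernel $p_1$ and image $p_1'$. The formula for the determinant shows that this coefficient has non-zero trace. Hence $p_1\ne p_1'$, and $B_1$ is the matrix in \eqref{eq:gauge}. Its kernel $p_1'$ at $\beta$ is the line selected by $\xi$.

Apply this to all the shifts of $\pP$ and $\pP'$. We get matrices $B_r$ with $\ker B_r(\beta)=p_r'\ne p_r$. Since inclusions of subsheaves commute,
\[
B_{r+1}(\lambda)A_\lambda(p_r,p_{r+1})=A_\lambda(p'_r,p'_{r+1})B_r(\lambda).
\]
At $\lambda=\beta$ this gives $A_\beta(p_r,p_{r+1})p_r'=p'_{r+1}$. We cannot have $p_r'=p_{r+1}$, for then $p'_{r+1}=p_{r+1}$. Thus $[p_r,p_{r+1},p_r',p_{r+1}']=\alpha$. The monodromies agree because $B_1(1)=\Id$. \qed

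\section{Integrability on convex polygons}\label{sec:convex}

\subsection{The spectrum of a convex polygon}

A closed polygon is \emph{convex} if its vertices are distinct points of $\RP^1$ in positive cyclic order. Then all $c_i$ are positive. Consider the periodic Jacobi equation
\[
\sqrt{c_{i-1}}\,f_{i-1}+\sqrt{c_i}\,f_{i+1}=zf_i .
\]
Two independent solutions give a polygon in the projective line with cross-ratios $\lambda c_i$, where $\lambda=z^{-2}$. The trace of the monodromy of the equation is $\Delta(z)=z^n\tau(z^{-2})/\sqrt{c_{[n]}}$.

We need the following classical facts about $n$-periodic Jacobi operators with positive off-diagonal entries and an arbitrary real diagonal; see \cite{vM}, \cite[Ch.~5]{Si} and \cite[\S1]{EY}.
\begin{itemize}
\item The polynomial $\Delta$ has $n-1$ simple real critical points. From right to left, its critical values are $(-1)^j\,2\cosh h_j$ with $h_j\ge0$. Every sequence $(h_j)$ occurs, and it determines $\Delta$ up to an increasing affine change of $z$.
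\item The spectrum $\{|\Delta|\le2\}$ consists of $n$ bands, each of equilibrium measure $1/n$. The monodromy is scalar exactly at the closed gaps, that is, where $h_j=0$. In the $j$th gap, the Floquet solutions change sign $j$ times per period.
\item The operators with a given $\Delta$ are parametrized homeomorphically by their Dirichlet data. These consist of an eigenvalue in the closure of each open gap and its Floquet multiplier, so they range over one circle for each open gap.
\end{itemize}

Changing the sign of the diagonal replaces $\Delta(z)$ by $(-1)^n\Delta(-z)$ and reflects the Dirichlet data. So the operators with zero diagonal correspond to symmetric $\Delta$ and symmetric data. Put $m=\lfloor(n-1)/2\rfloor$. Then $h_1,\dots,h_m$ and the data in these $m$ gaps are free. For even $n$, there remain the number $h_{n/2}$ and, if it is positive, a choice between two points. Both are recorded by
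\[
\eta=\log(c_{\rm even}/c_{\rm odd})\in\R,\qquad h_{n/2}=|\eta|/2 .
\]

A polygon with positive $c_i$ is convex, up to orientation, exactly when it closes after one turn. This means that the first gap is closed and lies at $z=1$. Hence the projective classes of convex $n$-gons are partitioned into tori. These are indexed by
\[
h=(h_2,\dots,h_m)\in[0,\infty)^{m-1},\quad\text{and by $\eta\in\R$ if $n$ is even}.
\]
The dimension of a torus is the number $\nu$ of indices with $h_j>0$. Call a convex polygon \emph{balanced} if $n$ is odd or $\eta=0$. The regular polygon is the balanced one with $h=0$.

Let $E\subset(0,\infty]$ be the spectrum in the variable $\lambda$, and let $\lambda_0=\min E$. The gaps $j=1,\dots,m$ now go from left to right, and the first one is the point $1$. For $\beta\le\lambda_0$, define
\[
\omega_j(\beta)=\text{the harmonic measure, from $\beta$, of the part of $E$ left of gap $j$}.
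\]
The harmonic measure is taken in $\CP^1\setminus E$. One has $\omega_j(0)=2j/n$ and $\omega_j(\lambda_0)=1$.

The roots of the discriminant of $L$ are simple, except at the closed gaps, where they are double and $L$ is scalar. For even $n$, the discriminant has degree $n$ if $\eta\ne0$ and degree $n-1$ if $\eta=0$. Hence $X$ is smooth of genus $\nu$, and it is ramified over $\infty$ exactly for balanced polygons.

Divide the traceless part of $L$ by $\lambda-1$ and evaluate at $\lambda=1$. The result is a real matrix with positive determinant. It generates the rotations about a point of the hyperbolic plane, called the \emph{barycenter} in \cite[\S6.2]{AFIT}.

\subsection{Main Theorem 2}

The preimage in $X$ of $\CP^1\setminus E$ has two sheets. For $\beta=1/\alpha\le\lambda_0$, put $T_\alpha=T_\xi$, where $\xi$ lies over $\beta$ on the sheet of $\zeta$ (on its boundary if $\beta=\lambda_0$). This range includes all $\alpha<0$.

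\begin{mainthm}\label{main2}
\begin{enumerate}
\item The convex $n$-gons with given barycenter, $h$ and $\eta$ form a compact torus $\TT$ of dimension $\nu+1$. It has angular coordinates $\theta_j\in\R/2\pi\Z$, where $j=1$ or $h_j>0$. Changing $\theta_1$ alone rotates the polygon about its barycenter.
\item Let $\beta\le\lambda_0$, $\beta\ne0$. The polygons $\alpha$-related to $\pP\in\TT$ are $T_\alpha^{\pm1}\pP$, and they are convex. The maps $S^{-1}T_\alpha$ and $S^2$ translate $\theta_j$ by $\pi\omega_j(\beta)-2\pi j/n$ and by $4\pi j/n$ respectively. On a balanced torus,
\[
S:\ \theta_j\mapsto\theta_j+2\pi j/n,\qquad T_\alpha:\ \theta_j\mapsto\theta_j+\pi\omega_j(\beta).
\]
\item Fix $\alpha<0$, and write $\omega_j=\omega_j(\beta)$.
\begin{enumerate}
\item For every $n$, the vector $(\omega_1,\dots,\omega_m)$ determines $h$ and $|\eta|$.
\item Let $n$ be odd and $I\subset\{2,\dots,m\}$. The frequency map $h\mapsto(\omega_j)_{j\in I}$ is injective on the face $[0,\infty)^I$ of the orthant. On $(0,\infty)^I$ it is a real analytic diffeomorphism onto its image.
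\item Let $n\ge6$ be even. For every $h\in(0,\infty)^{m-1}$, the Jacobian of $h\mapsto(\omega_2,\dots,\omega_m)$ vanishes for some value of $\eta$.
\end{enumerate}
\item Fix $\alpha<0$ and $n\ge5$. For almost every convex $n$-gon, the orbit under $T_\alpha^2$ is dense in its $m$-dimensional torus.
\end{enumerate}
\end{mainthm}

By part 4, every continuous integral of $T_\alpha$ on convex polygons is constant on the tori with all gaps open, so these invariant manifolds cannot be made smaller. By part 3(b), for odd $n$ the tori of periodic points are dense in the moduli space.

We prove parts 1 and 2 here, and parts 3 and 4 in Section \ref{sec:end}.

\subsection{Tori and rotation numbers}

First we describe the real points of $J$. Extend $\omega_j$ to a harmonic function in $\CP^1\setminus E$, and put $\Omega_j=\pi(d\omega_j+i*d\omega_j)$. This form is real on the gaps and imaginary on the bands. So it extends to a differential on $X$ that is odd under the exchange of sheets. It is holomorphic if $h_j>0$, and it has simple poles at the two points of $X_1$ if $j=1$.

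Choose the following basis of $H_1(X\setminus X_1,\Z)$: a small loop around a point of $X_1$; the $\nu$ ovals over the open gaps; and $\nu$ loops on one sheet, each enclosing the part of $E$ to the right of an open gap. With suitable orientations, the periods of the $\Omega_j$ over the first $\nu+1$ cycles form the matrix $2\pi\Id$. The remaining periods are imaginary, since $\omega_j$ is single-valued on a sheet.

By the Abel--Jacobi theorem for generalized Jacobians \cite[Ch.~V]{Se}, integration of the $\Omega_j$ identifies the identity component of $J(\R)$ with $(\R/2\pi\Z)^{\nu+1}$. All the $\omega_j$ vanish at the right end of $E$. Integrating along the real axis outside the convex hull of $E$, we find the coordinates of our divisor classes:
\begin{equation}\label{eq:classes}
[\xi-\zeta]=\bigl(\pi\omega_j(\beta)-2\pi j/n\bigr)_j,\quad
[\zeta-\bar\zeta]=(4\pi j/n)_j,\quad
[\zeta-o]=(2\pi j/n)_j .
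\end{equation}

The set $\TT$ is a circle bundle over a $\nu$-torus, so it is a compact connected manifold of dimension $\nu+1$. Fix $\pP\in\TT$, and let $\pP'\in\TT$ vary. The curve $X$ stays the same, and the chain $(\cE_i')$ consists of line bundles on it.

The point of $X_\infty$ by which $\cE_1'$ differs from $\cE_0'$ is constant, by connectedness. The action of $\cO_{X_1}$ on $\C^2$ is constant too, since $\tau$ and the barycenter determine its generator up to sign. Hence $\pP'=\pP_j$, where $j$ is the class of $\cE_0'\otimes\cE_0^{-1}$, trivialized over $X_1$ by the framings.

The map $\pP'\mapsto j$ from $\TT$ to $J(\R)$ is continuous and injective, and the two manifolds have the same dimension. By invariance of domain, it is a homeomorphism onto the identity component. The direction of $\theta_1$ is the kernel of $J\to\Pic^0(X)$, which acts by rotations about the barycenter. This proves part 1.

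For $\beta\le\lambda_0$, the matrix $L(\beta)$ is not scalar, so its eigenlines are those selected by $\xi$ and $\bar\xi$. Part 2 now follows from \eqref{eq:classes} and Main Theorem \ref{main1}. \qed

\section{Harmonic measure from two poles}\label{sec:harm}

\subsection{Combs and profiles}

In this section the variable is $x$, and $E\subset(0,\infty)$ is a union of $\nu+1$ disjoint closed intervals of positive length. Let $[e_-,e_+]$ be its convex hull and $(a_k,b_k)$, $k=1,\dots,\nu$, its gaps from left to right. Let $y^2=\prod(x-e)$, the product over all the endpoints, with $y\sim x^{\nu+1}$ at infinity.

Let $G_\infty$ and $G_0$ be the analytic functions in the upper half-plane that vanish at $e_-$ and whose real parts are the Green functions of $\CP^1\setminus E$ with poles at $\infty$ and $0$. Then
\[
G_\infty'=\frac{\Gamma}{y},\qquad G_0'=\frac{N}{xy},\qquad \Gamma=\prod_{k=1}^\nu(x-\gamma_k),\qquad \deg N\le\nu ,
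\]
with $\gamma_k\in(a_k,b_k)$. Both derivatives have zero integral over each gap. Also $G_\infty'(0)<0$, $G_\infty''(\gamma_k)<0$, and $G_0'\sim-1/x$ at $0$.

The function $\Psi=iG_\infty/\pi$ maps the upper half-plane conformally onto a \emph{comb} $D$. This is the half-strip $\{s+it: 0<s<1,\ t>0\}$ with $\nu$ vertical slits removed, of heights $t_k>0$, standing at points $s_k$ of the base. The point $0$ goes to a point $i\ell$ with $\ell>0$. The numbers $s_k,t_k,\ell$ are arbitrary, and they determine $E$ up to a dilation \cite[\S4]{EY}.

Let $x(s)\in E$ be the point with $\Psi=s$; for $s=s_k$ take either end of the gap. The harmonic measure of $E\cap[e_-,x(s)]$ from $\infty$ is $s$. Its harmonic measure from $0$ is
\[
\varphi(s)=iG_0(x(s))/\pi ,
\]
which we call the \emph{profile} of $E$. The profile and the points $x(s)$, $s\ne s_k$, suitably normalized, depend continuously on the $t_k$ and $\ell$. This remains true when some $t_k$ decrease to $0$. If there are no gaps, then
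\begin{equation}\label{eq:gapless}
\tan\frac{\pi\varphi(s)}2=\sqrt{\frac{e_+}{e_-}}\,\tan\frac{\pi s}2 .
\end{equation}

\begin{lemma}\label{lem:f}
One has $\displaystyle f:=\frac{G_0'}{G_\infty'}=\frac{A_0}{x}+\sum_{k=1}^\nu\frac{A_k}{x-\gamma_k}$, with all the $A_k$ positive.
\end{lemma}

\begin{proof}
For real $c$, the polynomial $N-cx\Gamma$ is non-zero and has degree at most $\nu+1$. It changes sign in each gap, since $G_0'-cG_\infty'$ has zero integral there. So all its roots are real, and no gap contains three of them, counted with multiplicity.

If $N(\gamma_k)=0$, a suitable $c$ makes $\gamma_k$ a multiple root. The change of sign then requires a third root in the same gap, which is impossible.

Thus $f=N/(x\Gamma)$ has the $\nu+1$ indicated poles, and it takes real values only at real points. Therefore its residues all have the same sign. Finally, $A_0=-1/G_\infty'(0)>0$.
\end{proof}

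\subsection{A comparison principle}

Write $iG_0/\pi=U+iV$, viewed as a function of $s+it\in D$. Its complex derivative is $f$. One has $0\le U\le1$, and $U=\varphi(s_k)$ on both sides of the $k$th slit. So $U$ is continuous in the closed half-strip, except at $i\ell$. Define
\[
W(s,t)=\int_0^tU(s,t')\,dt' .
\]

\begin{lemma}\label{lem:W}
The function $W$ is continuous, and $0\le W\le t$. It equals $0$ on the base, $\max(t-\ell,0)$ on the side $s=0$, and $t$ on the side $s=1$. It is superharmonic in the open half-strip, and it is harmonic exactly in $D$. Moreover, $W\ge\varphi(s)t$, with equality on the slits, and $W/t\to\varphi(s)$ as $t\to0$. The profile $\varphi$ is strictly concave.
\end{lemma}

\begin{proof}
On the side $s=0$, the function $U$ equals $0$ below $i\ell$ and $1$ above it. On the side $s=1$ it equals $1$. On the base, $U=\varphi$ and $V=0$. This gives the boundary values and the limit. It also shows that $W$ is a primitive of $V\,ds+U\,dt$ in $D$, so $W$ is harmonic there.

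By Lemma \ref{lem:f}, $U_t=-\Im f>0$ in $D$. Hence $W\ge\varphi(s)t$.

Let $x_-(t)<\gamma_k<x_+(t)$ be the points that correspond to height $t$ on the left and right sides of the $k$th slit. The jump $d(t)$ of $W_s=V$ across the slit vanishes at $t=0$ and $t=t_k$, and $d'(t)=f(x_+)-f(x_-)$. As $t$ grows, both points approach $\gamma_k$. Since $f$ decreases between its poles, $d'$ strictly increases. Thus $d<0$ on $(0,t_k)$, and the Laplacian of $W$ is a negative measure on the slit.

We also get $d'(0)=f(b_k)-f(a_k)<0$. On the bands, $\varphi'(s)=f(x(s))$ is strictly decreasing. Hence $\varphi$ is strictly concave.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $E$ and $\tilde E$ be two such sets, with any numbers of gaps. Suppose that $\tilde\ell\le\ell$, and that $\tilde\varphi(s_k)\ge\varphi(s_k)$ at every slit $s_k$ of $E$. Then $\tilde W\ge W$. Moreover, either $\tilde E$ is a dilate of $E$, or $\tilde\varphi(s)>\varphi(s)$ at every $s\in(0,1)$ other than the $s_k$.
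\end{proposition}

\begin{proof}
The difference $\tilde W-W$ is superharmonic in the comb $D$ of $E$, and it grows at most linearly. It is non-negative on the base and on the sides. On a slit of $E$ we have $\tilde W\ge\tilde\varphi(s_k)t\ge\varphi(s_k)t=W$. By the Phragm\'en--Lindel\"of principle, $\tilde W\ge W$.

If $\tilde W\equiv W$, then Lemma \ref{lem:W} shows that the two combs coincide and $\tilde\ell=\ell$. Otherwise $\tilde W>W$ throughout $D$. Hopf's lemma at a base point $s\ne s_k$ then gives $\tilde\varphi(s)-\varphi(s)=\lim_{t\to0}(\tilde W-W)/t>0$.
\end{proof}

\begin{corollary}\label{cor:comp}
Suppose that $\varphi(s_*)=\tilde\varphi(s_*)$ at a point $s_*\in(0,1)$ that is a slit of neither set.
\begin{enumerate}
\item If $\varphi=\tilde\varphi$ at the slits of both sets, then $\tilde E$ is a dilate of $E$.
\item If $E$ has a gap and $\tilde E$ has none, then $\varphi(s_k)>\tilde\varphi(s_k)$ at some slit of $E$.
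\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that the hypothesis of 1 holds, or that the conclusion of 2 fails. Then $\tilde\varphi\ge\varphi$ at the slits of $E$, and $\varphi\ge\tilde\varphi$ at the slits of $\tilde E$. So Proposition \ref{prop:comp} applies in one of the two orders. Equality at $s_*$ forces the sets to be dilates of each other. This proves 1, and it is a contradiction in 2.
\end{proof}

\subsection{Deformations that preserve both measures}

Put $\mu_{jk}=\int_{a_j}^{b_j}G_\infty'(x)\,dx/(\gamma_k-x)$. For $j\ne k$, integration by parts gives
\begin{equation}\label{eq:mu}
\mu_{jk}=-\int_{a_j}^{b_j}\frac{\Re G_\infty}{(\gamma_k-x)^2}\,dx<0 .
\end{equation}

\begin{lemma}\label{lem:sign}
Let $Q$ be a real polynomial of degree at most $\nu$. If $Q/y$ has a positive integral over every gap, then $Q/y$ is positive at every $\gamma_k$.
\end{lemma}

\begin{proof}
By Cauchy's theorem, the integral of $G_\infty'/(\gamma_k-x)$ over $\R$ is zero. The integrand is imaginary on $E$. The integral over $\R\setminus[e_-,e_+]$ is negative, as in \eqref{eq:mu}. Hence $\sum_j\mu_{jk}>0$. Together with \eqref{eq:mu}, this gives $\sum_{j\in I}\mu_{jk}>0$ for every set of indices $I$ containing $k$.

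Write $Q/y=\bigl(\const+\sum_kz_k/(\gamma_k-x)\bigr)G_\infty'$. The hypothesis says that $\sum_k\mu_{jk}z_k>0$ for all $j$. If the set $I=\{k:z_k\le0\}$ were non-empty, the sum of these expressions over $j\in I$ would be non-positive. So all $z_k>0$, and $(Q/y)(\gamma_k)=-z_kG_\infty''(\gamma_k)>0$.
\end{proof}

Fix $\nu\ge1$ and numbers $0<s_1<\dots<s_\nu<s_*<1$. Let $\cN$ be the space of sets $E$ with slits at $s_1,\dots,s_\nu$, up to dilation, and put $\rho=x(s_*)/e_-$.

\begin{proposition}\label{prop:twist}
The space $\cN$ is a real analytic manifold with global coordinates $(t_1,\dots,t_\nu,\ell)\in(0,\infty)^{\nu+1}$. The map $(\varphi(s_1),\dots,\varphi(s_\nu)):\cN\to\R^\nu$ is a submersion. Along its fibers, $\ell$ is a local coordinate, and
\[
dt_k/d\ell>0,\qquad d\rho/d\ell>0 .
\]
\end{proposition}

\begin{proof}
Let $\delta$ be a variation of the endpoints that preserves the $s_k$. The variation $\delta G_\infty$, taken at fixed $x$, is imaginary on $E$ and real on $\R\setminus E$. It is bounded at infinity, and it is $O(|x-e|^{-1/2})$ at an endpoint $e$. Hence $\delta G_\infty=C/y$ for a polynomial $C$ of degree at most $\nu+1$. Put
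\[
u=-\frac{\delta G_\infty}{xG_\infty'}=-\frac{C}{x\Gamma}.
\]
A point with a fixed image in the comb moves by $\delta\log x=u(x)$. In particular, this holds for the endpoints.

If $\delta t_k=\delta\ell=0$, then $C$ vanishes at $0$ and at all the $\gamma_k$. Then $u$ is constant and $\delta$ is a dilation. So $(s_k,t_k,\ell)$ are analytic coordinates on the space of sets modulo dilation, and the first claim follows.

\emph{The fibers.} Suppose that $\delta$ also preserves all the $\varphi(s_k)$. In the same way, $\delta G_0=C_0/y$ with $\deg C_0\le\nu+1$, and the function $v=-\delta G_0/(xG_0')=-C_0/N$ agrees with $u$ at the $2\nu+2$ endpoints. The numerator of $u-v$ has degree at most $2\nu+2$. Therefore
\[
u-v=\frac{\kappa y^2}{x\Gamma N}=\frac{\kappa}{x^2G_\infty'G_0'}
\]
for a constant $\kappa$. By Lemma \ref{lem:f}, $v$ is regular at $0$ and at the $\gamma_k$, which are the only poles of $u$. Thus
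\begin{equation}\label{eq:u}
u=\const+\kappa\Bigl(\frac{A_0}x+\sum_{k=1}^\nu\frac{r_k}{x-\gamma_k}\Bigr),\qquad
r_k=\frac1{\gamma_k^2\,G_\infty''(\gamma_k)\,G_0'(\gamma_k)} .
\end{equation}
Here $r_k>0$, because $G_0'(\gamma_k)=A_kG_\infty''(\gamma_k)<0$.

The constant in \eqref{eq:u} is a dilation. So the kernel of the differential has dimension at most one, and the map is a submersion. Take $\kappa=1$. Then $\pi\delta\ell=\delta G_\infty(0)=1$, and $\pi\delta t_k=-r_k\gamma_kG_\infty''(\gamma_k)>0$.

\emph{The inequality for $\rho$.} The function $u$ decreases on the last band, so $\delta\log\rho=u(x(s_*))-u(e_-)\ge u(e_+)-u(e_-)$. By \eqref{eq:u}, it suffices to prove that
\begin{equation}\label{eq:key}
\sum_{k=1}^\nu\frac{r_k}{(\gamma_k-e_-)(e_+-\gamma_k)}>\frac{A_0}{e_-e_+}.
\end{equation}
We compare $G_0'$ with the function
\[
\Theta=c\,\frac{(x-a_1)\prod_{k=1}^\nu(x-b_k)}{xy},
\]
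where $c$ is chosen so that $\Theta\sim-1/x$ at $0$. The sign of $y$ changes across each band. Counting signs, we see that $(x-a_1)\prod(x-b_k)/y$ is positive at $0$ and on all the gaps. Hence $c<0$, and $\Theta<0$ on the gaps.

Now $G_0'-\Theta$ has the form $Q/y$ with $\deg Q\le\nu$, and its integral over each gap is positive. By Lemma \ref{lem:sign}, $\Theta(\gamma_k)<G_0'(\gamma_k)<0$. It follows that
\[
r_k>\tilde r_k:=\frac1{\gamma_k^2\,G_\infty''(\gamma_k)\,\Theta(\gamma_k)} .
\]
Finally, the rational function
\[
\frac1{x^2G_\infty'\Theta\,(x-e_-)(x-e_+)}=\frac{\prod_{k=2}^\nu(x-a_k)}{c\,x\Gamma}
\]
is $O(x^{-2})$ at infinity, so its residues add up to zero. This says that the two sides of \eqref{eq:key} become equal when $r_k$ is replaced by $\tilde r_k$. Thus \eqref{eq:key} holds.
\end{proof}

\subsection{One open gap}\label{sec:one}

Return to the variable $\lambda$, and consider balanced polygons for which only gap $j$ is open. The function $\omega_j$ and a harmonic conjugate map the half-plane onto a rectangle of width $1$ and some height $H$. The two components of $E$ go to the vertical sides. The complement of the convex hull of $E$ goes to the bottom side, where the coordinate is $\sigma=\omega_j$. The point $\lambda=0$ lies at $\sigma=2j/n$.

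Conversely, every $H\in(0,\infty)$ occurs. Indeed, a rectangle with this marked point gives a comb with one slit in the required position. The height $h_j$ depends continuously on $H$, and $h_j\to0$ as $H\to\infty$.

On the side $\sigma=1$, use the relative height $t\in(0,1)$ as a coordinate. By separation of variables, the harmonic measure from the bottom point $\sigma$ has the density
\[
\sigma+2\sum_{r\ge1}\frac{\sinh(\pi r\sigma/H)}{\sinh(\pi r/H)}\cos\pi rt .
\]
A similar formula holds on the other side. As $H\to0$, these densities become constant up to $O(e^{-c/H})$, for some $c>0$, uniformly for $\sigma$ in a compact subset of $(0,1)$. Apply this to $\lambda=0$ and to a point $\beta$ with $\omega_j(\beta)=\sigma$. Up to errors of the same order,
\begin{equation}\label{eq:thin}
\omega_i(\beta)=\frac ij\,\sigma\quad(i\le j),\qquad 1-\omega_i(\beta)=\frac{n-2i}{n-2j}\,(1-\sigma)\quad(i\ge j).
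\end{equation}

Now move the image of $\lambda=0$ to the origin and magnify the rectangle by $1/H$. It converges to a strip of width $1$, with $\lambda=1$ and $\lambda=\infty$ at the two ends. On the bottom side, the conformal map converges to $w\mapsto\lambda=1-e^{-\pi w}$. Hence, for fixed $\beta<0$,
\begin{equation}\label{eq:thin2}
\frac{2j}n-\omega_j(\beta)=\frac H\pi\bigl(\log(1-\beta)+o(1)\bigr)\quad\text{as }H\to0 .
\end{equation}

\subsection{End of the proof of Main Theorem 2}\label{sec:end}

Fix $\alpha<0$ and put $x=1/\lambda-\alpha$. This takes $\lambda=0$ to $\infty$ and $\lambda=\beta$ to $0$, and it reverses the order of the gaps. Gap $j$ becomes a slit of height $2h_j/(\pi n)$ at $1-2j/n$, and
\[
\omega_j=1-\varphi(1-2j/n).
\]
The closed first gap lies at $s_*=1-2/n$, and $x(s_*)=1-\alpha$. For balanced polygons $e_-=-\alpha$, so $\rho=1-\beta$.

\medskip\noindent\emph{Part 3(a).} If two polygons have the same $\omega_1,\dots,\omega_m$, their spectra differ by a dilation of $x$, by Corollary \ref{cor:comp}. This dilation fixes $x(s_*)=1-\alpha$. So the spectra coincide, and hence so do $h$ and $|\eta|$.

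\medskip\noindent\emph{Part 3(b).} Assume that $I\ne\emptyset$, and let $\cN$ have the slits $1-2j/n$, $j\in I$. For fixed $t_k$, the function $\rho$ decreases in $\ell$ with non-zero derivative. So the hypersurface $\{\rho=1-\beta\}\subset\cN$ is analytically parametrized by $h\in(0,\infty)^I$. By Proposition \ref{prop:twist}, it is transverse to the fibers. Hence the frequency map is a local diffeomorphism.

To prove injectivity, let $E$ and $\tilde E$ come from two points of $[0,\infty)^I$ with the same frequencies, and let $\tilde\ell\le\ell$. If $\tilde\ell=\ell$, then Proposition \ref{prop:comp}, used in both orders, gives $W=\tilde W$. The combs then coincide, and so do the two points.

Suppose that $\tilde\ell<\ell$. By the same proposition, $\tilde\varphi>\varphi$ away from the slits of $E$. So all the slits indexed by $I$ are present, that is, $E\in\cN$. Follow the fiber through $E$ in the direction of decreasing $\ell$.

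The heights $t_k$ decrease along this path, so they have limits as $\ell$ decreases to any value $\ell'\ge\tilde\ell$. The limit set has the same frequencies. If $\ell'>\tilde\ell$, the previous argument shows that it lies in $\cN$, and the path continues. Thus we reach $\ell'=\tilde\ell$, where the limit is a dilate of $\tilde E$. But $\rho$ strictly decreases along the path, whereas it equals $1-\beta$ at both ends. This is a contradiction.

\medskip\noindent\emph{Part 3(c).} For even $n$, fixing $\eta$ fixes the image in the comb of the point $x=-\alpha$. Fixing $\alpha$ then fixes the ratio of $x(s_*)$ to this point. So the Jacobian vanishes exactly when $u(1-\alpha)-u(-\alpha)=0$, with $u$ given by \eqref{eq:u} and $\kappa=1$. At $\eta=0$ this difference is positive, by Proposition \ref{prop:twist}.

As $\eta\to\infty$ with $h$ fixed, $E$ keeps its shape and shrinks to the point $1-\alpha$. Let $\varepsilon$ be its diameter. Then $A_0\to1-\alpha$, while $G_\infty''(\gamma_k)$ and $\mu_{kk}$ have the exact orders $\varepsilon^{-2}$ and $\varepsilon^{-1}$. Integrate $fG_\infty'=G_0'$ over the $k$th gap and use \eqref{eq:mu}:
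\[
A_k\mu_{kk}\ge A_0\int_{a_k}^{b_k}\frac{\Re G_\infty}{x^2}\,dx\ge\const\cdot\varepsilon .
\]
Hence $r_k=\bigl(\gamma_k^2G_\infty''(\gamma_k)^2A_k\bigr)^{-1}=O(\varepsilon^2)$, and the terms with $r_k$ contribute $O(\varepsilon)$ to the difference. The remaining term tends to $(1-\alpha)\bigl(\frac1{1-\alpha}+\frac1\alpha\bigr)=\beta<0$. So the difference vanishes for some $\eta$.

\medskip\noindent\emph{Part 4.} The map $T_\alpha^2$ translates $\theta_j$ by $2\pi\omega_j$. By Kronecker's theorem, it suffices to show that $1,\omega_1,\dots,\omega_m$ are rationally independent for almost all values of the parameters.

The $\omega_j$ are continuous in $(h,\eta)$ and even in $\eta$. They are analytic where all $h_j>0$ and, for even $n$, $\eta>0$. So a relation that holds on a set of positive measure holds identically. Suppose then that $\sum_ik_i\omega_i$ is constant, and put $\epsilon_i=2i/n-\omega_i$.

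Open only the gap $j\ge2$, and let $H\to0$. By \eqref{eq:thin} and \eqref{eq:thin2}, all the $\epsilon_i$ tend to $0$, and
\[
\frac{\epsilon_i}{\epsilon_j}\to\chi_j(i):=\min\Bigl(\frac ij,\ \frac{n-2i}{n-2j}\Bigr).
\]
Therefore $\sum_ik_i\epsilon_i\equiv0$, and $\sum_ik_i\chi_j(i)=0$ for $j=2,\dots,m$.

The vectors $\chi_2,\dots,\chi_m\in\R^m$ are linearly independent, since these piecewise linear functions break at different nodes. They are all orthogonal to $(2,-1,0,\dots,0)$, so $(k_i)$ is a multiple of this vector. But $2\epsilon_1-\epsilon_2=\omega_2-2\omega_1>0$, by the strict concavity of $\varphi$. Hence all $k_i=0$. \qed

\section{Loxogons}\label{sec:lox}

An \emph{$(n,k)$-loxogon} is a closed $n$-gon $\pP$ that is $\alpha$-related to $S^k\pP$ for some $\alpha$. It is \emph{non-trivial} if it is not projectively regular. By symmetry we may assume that $2\le k\le n/2$. We write $\{\cdot\}$ for the fractional part.

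We shall use the result of \cite[\S7.3]{AFIT} that all loxogons are trivial when $k=2$, when $k=3$ and $n$ is odd, and when $n=2k+1$. The examples in cases (a) and (b) below are known \cite{AFIT,BBT}.

\begin{theorem}\label{thm:lox}
Let $2\le k\le n/2$. A non-trivial convex $(n,k)$-loxogon exists if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $n$ is even and $k$ is odd;
\item[(b)] $n=2k\ge8$;
\item[(c)] there is an integer $j$, $2\le j<n/2$, such that $jk>n$, $0<\{jk/n\}<1/2$, and
\begin{equation}\label{eq:crit}
\tan\frac{\pi jk}n\,\tan\frac\pi n>\tan\frac{\pi j}n\,\tan\frac{\pi k}n .
\end{equation}
\end{enumerate}
\end{theorem}

Equality in \eqref{eq:crit} is the condition for an infinitesimal deformation of the regular polygon found in \cite[\S7.3]{AFIT}.

\begin{proof}
By Main Theorem \ref{main2}, a balanced polygon satisfies $T_\alpha\pP=S^k\pP$ if and only if
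\begin{equation}\label{eq:lox}
\omega_j(\beta)=2\{jk/n\}\quad\text{for $j=1$ and for all $j$ with $h_j>0$}.
\end{equation}

\emph{Existence.} In case (a), take $h=0$ and $\eta\ne0$, and choose $\beta\in(0,\lambda_0]$ with $\omega_1(\beta)=2k/n$. Then $S^{-1}T_\alpha$ and $S^{k-1}$ are the same rotation of the circle $\TT$.

In case (b), take a balanced polygon with only gap $3$ open, and put $\beta=\lambda_0$. Then \eqref{eq:lox} holds.

In case (c), take the balanced polygons of Section \ref{sec:one}, with only gap $j$ open. Put $\sigma=2\{jk/n\}$. By \eqref{eq:crit}, $2j/n<\sigma<1$. So for each $H$ there is a unique $\beta\in(0,\lambda_0)$ with $\omega_j(\beta)=\sigma$. The number $\omega_1(\beta)$ depends continuously on $H$.

In the variable $x=\alpha-1/\lambda$ we have $\omega_i(\beta)=\varphi(2i/n)$. As $H\to\infty$, the gap closes. By \eqref{eq:gapless}, the limit $\omega$ of $\omega_1(\beta)$ satisfies
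\[
\tan\frac{\pi\omega}2=\tan\frac{\pi jk}n\,\tan\frac\pi n\Big/\tan\frac{\pi j}n>\tan\frac{\pi k}n ,
\]
so $\omega>2k/n$. As $H\to0$, formula \eqref{eq:thin} gives $\omega_1(\beta)\to\sigma/j$. This limit is less than $2k/n$, because $jk>n$.

Hence $\omega_1(\beta)=2k/n$ for some finite $H>0$, and \eqref{eq:lox} holds. Every polygon of the corresponding torus is a loxogon. It is non-trivial because $h_j>0$.

\emph{Necessity.} Let $\pP$ be a non-trivial convex loxogon, and suppose that (a) and (b) fail. The pair $(4,2)$ is excluded by the result quoted above. So $k<n/2$, and either $n$ is odd or $k$ is even.

The points $p_i,p_{i+1},p_{i+k},p_{i+k+1}$ are in cyclic order, so $\alpha>1$. The matrix $L(\beta)$ has a real eigenline, whereas $L(\lambda)$ has none for $\lambda_0<\lambda<1$. Hence $0<\beta\le\lambda_0$ and $S^k\pP=T_\alpha^{\pm1}\pP$.

If $n$ and $k$ are even, then $S^k$ preserves $\eta$ and $T_\alpha$ changes its sign. Thus $\pP$ is balanced in all cases. Comparing the translations of $\theta_1$, we find $\pm\omega_1(\beta)\equiv2k/n\pmod2$. So the sign is $+$, and $\omega_1(\beta)=2k/n<1$. Therefore $\beta<\lambda_0$, and \eqref{eq:lox} holds.

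Use the variable $x=\alpha-1/\lambda$ again. Let $\tilde\varphi$ be the profile \eqref{eq:gapless} with $\tilde\varphi(2/n)=2k/n$. Since $\pP$ is non-trivial, it has an open gap. By part 2 of Corollary \ref{cor:comp}, some open gap $j$ satisfies
\[
1>2\{jk/n\}=\varphi(2j/n)>\tilde\varphi(2j/n)>0 .
\]
This gives $0<\{jk/n\}<1/2$ and \eqref{eq:crit}. Finally, strict concavity gives $\varphi(2j/n)<j\varphi(2/n)$, that is, $\{jk/n\}<jk/n$. Hence $jk>n$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The smallest odd $n$ for which a non-trivial convex loxogon exists is $17$, and $k=5$ works.
\item For every $k\ge4$, non-trivial convex $(n,k)$-loxogons exist for all sufficiently large $n$.
\item For odd $n$, the projective classes of convex $(n,k)$-loxogons form finitely many tori.
\end{enumerate}
\end{corollary}

\begin{proof}
1. For $n=17$ and $j=k=5$ we have $\{jk/n\}=8/17$, and
\[
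\tan\frac{8\pi}{17}\,\tan\frac\pi{17}=\frac2{1-\tan^2(\pi/34)}>2>\tan^2\frac{5\pi}{17}\approx1.75 .
\]
Now let $n\le15$ be odd. Condition (c) is symmetric in $j$ and $k$, so the known trivial cases force $4\le j,k\le(n-3)/2$. Up to symmetry, the condition $0<\{jk/n\}<1/2$ leaves
\[
(n;j,k)=(11;4,4),\ (13;4,4),\ (15;4,4),\ (15;4,5),\ (15;6,6).
\]
In the first case, the left side of \eqref{eq:crit} is less than $3$ and the right side is greater than $4$. In the other cases, the left side is less than $1$ and the right side is greater than $1$.

2. Let $j$ be the largest integer with $jk<3n/2$. For large $n$, the left side of \eqref{eq:crit} is at least $\cot(\pi k/n)\tan(\pi/n)$, which tends to $1/k$. The right side is at most $\tan(3\pi/8)\tan(\pi k/n)$, which tends to $0$.

3. By \eqref{eq:lox} and part 1 of Corollary \ref{cor:comp}, two convex $(n,k)$-loxogons with the same set of open gaps have the same comb. So they have the same $h$, and they lie on the same torus in the moduli space.
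\end{proof}

The conjecture in \cite{AFIT} is also stated in terms of frieze patterns: if the width is even and one non-trivial row is constant, then all rows should be constant. Lift the vertices of a non-trivial convex $(17,5)$-loxogon to vectors $V_i$ with $\det(V_i,V_{i+1})=1$ and $V_{i+17}=-V_i$. Put $K_i=\det(V_i,V_{i+5})$. The Pl\"ucker relation gives $\alpha=K_iK_{i+1}/(K_iK_{i+1}-1)$, and since $17$ is odd, $K_i$ is constant. Thus the numbers $\det(V_i,V_j)$ form a positive frieze pattern of width $14$ whose fourth non-trivial row is constant and whose first is not.

\end{document}
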